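\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The Rank Sizes of a Differential Poset]{The Rank Sizes of a
Differential Poset and a Conjecture of Miller and Reiner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rank generating function of any $r$-differential poset
is the product of $(1-q^2)^{-1/2}\exp(rq/(1-q))$ and a power series with
nonnegative coefficients. For $r\geq2$ this proves a conjecture of Miller
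and Reiner, that the gaps between consecutive rank sizes increase. For
every $r\geq1$ it shows that the $n$th gap has order at least
$n^{-1}e^{2\sqrt{rn}}$. The best previous lower bound was the constant $2r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $r$ be a positive integer, and let $P$ be a graded poset with a least
element and finite ranks $P_0,P_1,\dots$. Following Stanley \cite{St}, we
call $P$ \emph{$r$-differential} if it has the following two properties.
\begin{enumerate}
\item[(D1)] An element that covers exactly $k$ elements is covered by
exactly $k+r$ elements.
\item[(D2)] Two distinct elements have as many common upper covers as
common lower covers.
\end{enumerate}
Young's lattice $Y$ is $1$-differential, and $Y^r$ is $r$-differential.

Put $p_n=\#P_n$, with $p_n=0$ for $n<0$, and let $F(q)=\sum_n p_nq^n$. The
numbers $\Delta p_n=p_n-p_{n-1}$ are the \emph{gaps} of $P$. More generally,
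$\Delta^tp_n$ denotes the coefficient of $q^n$ in $(1-q)^tF(q)$. Define
\[
E_r(q)=\sum_{k\geq0}E_{r,k}\,q^k
=\frac{1}{\sqrt{1-q^2}}\exp\Bigl(\frac{rq}{1-q}\Bigr).
\]
Our main result is a factorization of $F(q)$.

\begin{theorem}\label{T:main}
For every $r$-differential poset we have
\[ F(q)=E_r(q)\,G(q), \]
where $G(q)=\sum_m G_mq^m$ satisfies $G_0=1$ and $G_m\geq0$ for all $m$.
\end{theorem}

For instance, in Young's lattice
\begin{align*}
E_1(q)&=1+q+2q^2+\tfrac83q^3+\tfrac{25}6q^4+\tfrac{169}{30}q^5
+\tfrac{361}{45}q^6+\cdots,\\
G(q)&=1+\tfrac13q^3+\tfrac12q^4+\tfrac15q^5+\tfrac89q^6+\cdots,
\end{align*}
and the number of partitions of $6$ decomposes as
$11=\frac{361}{45}+\frac89+1+\frac15+\frac89$.

Theorem~\ref{T:main} transfers inequalities from the single series $E_r(q)$
to all $r$-differential posets. We obtain the next two theorems in this way.

\begin{theorem}\label{T:diff}
Let $P$ be an $r$-differential poset and let $1\leq t\leq r$.
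\begin{enumerate}
\item[(a)] We have $\Delta^tp_n>0$ for all $n\geq0$, except that
$\Delta^rp_1=0$. In particular, if $r\geq2$ then
\begin{equation}\label{E:convex}
\Delta p_0\leq\Delta p_1<\Delta p_2<\Delta p_3<\cdots.
\end{equation}
\item[(b)] As $n\to\infty$,
\begin{align}
\Delta^tp_n&\geq(1-o(1))\,\frac{r^{t/2}e^{-r/2}}{2\sqrt{2\pi}}\cdot
\frac{e^{2\sqrt{rn}}}{n^{(t+1)/2}},\label{E:abs}\\
\Delta^tp_n&\geq(1-o(1))\,\Bigl(\frac rn\Bigr)^{t/2}p_{n-2}.\label{E:rel}
\end{align}
The terms $o(1)$ depend on $r$, $t$ and $n$, but not on $P$.
\end{enumerate}
\end{theorem}

In Young's lattice $\Delta p_n\sim\frac{\pi}{\sqrt{6n}}\,p_{n-2}$. Hence for
$r=1$ the bound \eqref{E:rel} is within a factor $\pi/\sqrt6<1.29$ of the
best possible.

\begin{theorem}\label{T:one}
Let $P$ be a $1$-differential poset and let $0\leq m<n$. If
$n-m\notin\{1,3\}$, then $\Delta p_n\geq\Delta p_m$. If $n-m=3$, then
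$\Delta p_n\geq\frac23\Delta p_m$.
\end{theorem}

The case $n-m=1$ has to be excluded, as Example~\ref{X:nine} shows. We do
not know whether the factor $\frac23$ can be removed.

These results grew out of a question about Smith normal form. Let $U$ and
$D$ be the up and down operators of $P$, and let $M_n$ be the matrix of $DU$
on the $n$th rank. Its eigenvalues are $r,2r,\dots,(n+1)r$, with
multiplicities $\Delta p_n,\Delta p_{n-1},\dots,\Delta p_0$
\cite[\S4]{St}. Miller and Reiner \cite{MR} conjectured that $M_n+xI$ has a
Smith normal form over $\zz[x]$. Cai and Stanley \cite{CS} proved this for
$Y$. Shah \cite{Sh} proved it for a class of posets, including $Y^r$, defined
by conditions on the down maps and on the gaps. The answer in \cite{CS} is
read off from the columns of a Young diagram whose rows are the nonzero
multiplicities, taken in order of increasing eigenvalue. Such a description
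requires the gaps to be monotone. Their monotonicity is the subject of a
second conjecture of Miller and Reiner \cite[\S2]{MR}, which for $r\geq2$
asserts that they weakly increase. Thus \eqref{E:convex} proves this second
conjecture for all $r\geq2$. It also shows that a Smith normal form can only
have the shape found by Cai and Stanley.

\begin{corollary}\label{C:snf}
Let $r\geq2$, and put $\alpha_j(x)=(x+r)(x+2r)\cdots(x+jr)$. The Smith normal
form of $M_n+xI$ over $\qq[x]$ has $p_{n-1}$ diagonal entries equal to $1$
and $\Delta^2p_{n+1-j}$ diagonal entries equal to $\alpha_j(x)$, for
$1\leq j\leq n+1$. If $M_n+xI$ has a Smith normal form over $\zz[x]$, then
its entries are the same up to sign.
\end{corollary}

Little was known about the gaps of a general differential poset. Stanley
\cite{St} showed that $\Delta p_n\geq0$ and conjectured that $\Delta p_n>0$
for $n\geq2$. Miller \cite{M} proved this by means of Smith normal forms.
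Gaetz and Venkataramana \cite{GV} improved the bound to $\Delta p_n\geq2r$
beyond the first few ranks. As far as we know, it had not been shown that
$\Delta p_n\to\infty$. For the rank sizes themselves, Stanley and Zanello
\cite{SZ} proved $p_n\gg n^ae^{2\sqrt{rn}}$ for a constant $a$, by applying
the Cauchy--Schwarz inequality to numbers of saturated chains. Their bound is
the contribution of the single coefficient $G_0$ in Theorem~\ref{T:main}.

Section~2 contains the proofs. In Section~3 we give examples that limit how
far Theorems~\ref{T:diff} and~\ref{T:one} can be extended. Section~4 concerns
the least possible size of a rank.

\section{The proofs of the theorems}

The number $p_n$ is the squared length of the sum of all elements of $P_n$.
We decompose this vector into eigenvectors of $UD$. Its components in the
kernel of $D$ depend on the poset, but they determine all the other
components by a universal rule. The squared lengths of the kernel components
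are the numbers $G_m$, and the rule produces the factor $E_r(q)$. After that
it remains only to study the coefficients of $E_r(q)$.

\subsection{An orthogonal decomposition}

Let $V_n$ be the $\qq$-vector space with orthonormal basis $P_n$, and let
$V_n=0$ for $n<0$. For $y\in P$, let $Uy$ be the sum of the elements covering
$y$, and let $Dy$ be the sum of the elements covered by $y$. The linear maps
$U$ and $D$ are adjoint. Put $\one_n=\sum_{y\in P_n}y$. We use two identities
from \cite[\S2]{St}:
\begin{align}
DU-UD&=rI,\label{E:weyl}\\
D\one_{n+1}&=r\one_n+U\one_{n-1}\qquad(n\geq0).\label{E:ones}
\end{align}
The diagonal entries of \eqref{E:weyl} express (D1), and the other entries
express (D2). The coefficient of $y\in P_n$ in \eqref{E:ones} expresses (D1)
again.

Let $K_m$ be the kernel of $D\colon V_m\to V_{m-1}$. The first lemma is
standard; compare \cite[\S4]{St}.

\begin{lemma}\label{L:decomp}
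If $g\in K_m$ and $k\geq1$, then
\[ DU^kg=rk\,U^{k-1}g,\qquad \|U^kg\|^2=r^kk!\,\|g\|^2. \]
Moreover, $V_n$ is the orthogonal direct sum of the spaces $U^kK_{n-k}$,
$0\leq k\leq n$.
\end{lemma}

\begin{proof}
Induction using \eqref{E:weyl} gives $DU^k=U^kD+rkU^{k-1}$, and the first
formula follows. Then
\[ \|U^kg\|^2=\langle DU^kg,U^{k-1}g\rangle=rk\,\|U^{k-1}g\|^2, \]
which gives the second. Since $U$ and $D$ are adjoint, $K_n$ is the
orthogonal complement of $UV_{n-1}$ in $V_n$. By induction on $n$, the spaces
$U^kK_{n-k}$ span $V_n$. The self-adjoint operator $UD$ acts on $U^kK_{n-k}$
as the scalar $rk$, so these spaces are pairwise orthogonal.
\end{proof}

Let $g_m$ be the orthogonal projection of $\one_m$ onto $K_m$, and set
\[ G_m=\|g_m\|^2. \]
Then $G_m\geq0$, and $G_0=1$ because $K_0=V_0$. The use of this projection
operator to study gaps goes back to \cite{GV}, where its individual matrix
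entries are considered. Define numbers $h_k$ by
\[ \sum_{k\geq0}h_kz^k=\exp\Bigl(z+\frac{z^2}{2r}\Bigr). \]
Differentiating, we get
\begin{equation}\label{E:h}
r(k+1)h_{k+1}=rh_k+h_{k-1}\quad(k\geq0),\qquad h_0=1,\quad h_{-1}=0.
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{L:key}
For all $n\geq0$ we have $\displaystyle\one_n=\sum_{k=0}^nh_k\,U^kg_{n-k}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:decomp} the map $U^k$ is injective on $K_m$, and there are
unique vectors $g_{m,k}\in K_m$ ($m,k\geq0$) such that
\[ \one_n=\sum_{m+k=n}U^kg_{m,k}\qquad\text{for all }n\geq0. \]
By orthogonality $g_{m,0}=g_m$. Put $g_{m,-1}=0$. Fix $m,k\geq0$, let
$n=m+k$, and take the components of both sides of \eqref{E:ones} in $U^kK_m$.
On the left we get
\[ DU^{k+1}g_{m,k+1}=r(k+1)\,U^kg_{m,k+1}, \]
and on the right we get $rU^kg_{m,k}+U^kg_{m,k-1}$. Therefore
\[ r(k+1)g_{m,k+1}=rg_{m,k}+g_{m,k-1}. \]
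For fixed $m$ this is the recurrence \eqref{E:h}, so $g_{m,k}=h_kg_m$ by
induction on $k$.
\end{proof}

\subsection{The factorization}

The following identity is a special case of Mehler's formula for Hermite
polynomials. The proof we give is Foata's \cite{F}.

\begin{lemma}\label{L:mehler}
We have $r^kk!\,h_k^2=E_{r,k}$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Since $\sum_kr^kh_kz^k=\exp(rz+rz^2/2)$, the exponential formula
\cite[\S5.1]{EC2} gives $r^kk!\,h_k=\sum_\sigma r^{c(\sigma)}$. Here $\sigma$
runs over the involutions of $\{1,\dots,k\}$, including the identity, and
$c(\sigma)$ is the number of cycles. If $\sigma$ has $f(\sigma)$ fixed
points, then $c(\sigma)=(k+f(\sigma))/2$. Squaring and dividing by $r^k$, we
obtain
\[ k!\cdot r^kk!\,h_k^2=\sum_{\sigma,\tau}r^{(f(\sigma)+f(\tau))/2}. \]
Draw the $2$-cycles of $\sigma$ as red edges and those of $\tau$ as blue
edges. Each component of the resulting graph is a path or an even cycle, with
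alternating colors. A path contributes $2$ to $f(\sigma)+f(\tau)$, so it has
weight $r$, while a cycle has weight $1$. On a set of $j\geq1$ vertices there
are $j!$ alternating paths, and if $j$ is even there are $(j-1)!$ alternating
cycles. The exponential formula now gives
\begin{equation}\label{E:log}
\sum_{k\geq0}r^kk!\,h_k^2\,q^k
=\exp\Bigl(r\sum_{j\geq1}q^j+\sum_{i\geq1}\frac{q^{2i}}{2i}\Bigr)=E_r(q),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take squared lengths in Lemma~\ref{L:key}. By Lemmas~\ref{L:decomp}
and~\ref{L:mehler},
\[ p_n=\|\one_n\|^2=\sum_{k=0}^nh_k^2\,r^kk!\,\|g_{n-k}\|^2
=\sum_{k=0}^nE_{r,k}\,G_{n-k}.\qedhere \]
\end{proof}

\begin{remark}
For $P=Y$, identify a partition $\lambda$ with the Schur function
$s_\lambda$, and write $\mathsf p_k$ for the power sums. Then $U$ is
multiplication by $\mathsf p_1$ and $D=\partial/\partial\mathsf p_1$. The
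classical formula for the sum of all Schur functions \cite[\S7.13]{EC2} can
be written
\[ \sum_\lambda s_\lambda=\exp\Bigl(\sum_{k\text{ odd}}\frac{\mathsf p_k}k
+\sum_{k\geq1}\frac{\mathsf p_k^2}{2k}\Bigr). \]
Lemma~\ref{L:key} says that the factor $\exp(\mathsf p_1+\mathsf p_1^2/2)$
survives in every $1$-differential poset. For $Y$, the product of the
remaining factors is $\sum_mg_m$.
\end{remark}

\subsection{Differences of order at most $r$}

For $0\leq t\leq r$ write $(1-q)^tE_r(q)=\sum_kc_{t,k}\,q^k$, so that
$c_{0,k}=E_{r,k}$. Theorem~\ref{T:main} gives
\begin{equation}\label{E:conv}
\Delta^tp_n=\sum_{k=0}^nc_{t,k}\,G_{n-k}.
\end{equation}

\begin{lemma}\label{L:coeff}
Let $0\leq t\leq r$. Then $c_{t,0}=1$, $c_{t,1}=r-t$, and $c_{t,k}>0$ for
$k\geq2$. As $n\to\infty$,
\begin{equation}\label{E:asym}
c_{t,n}\sim\frac{r^{t/2}e^{-r/2}}{2\sqrt{2\pi}}\cdot
\frac{e^{2\sqrt{rn}}}{n^{(t+1)/2}}.
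\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:log}, the coefficient of $q^j$ in $\log\bigl((1-q)^tE_r(q)\bigr)$
is $r-t/j$ for odd $j$ and $r-(t-1)/j$ for even $j\geq2$. It equals
$r-t\geq0$ for $j=1$, and it is positive for $j\geq2$. Exponentiating proves
the first assertion.

For the second we use the Laguerre polynomials, given by
\[ \sum_{n\geq0}L_n^{(\beta)}(-r)\,q^n
=(1-q)^{-\beta-1}\exp\Bigl(\frac{rq}{1-q}\Bigr). \]
Perron's formula \cite[Theorem~8.22.3]{Sz} states that for fixed real $\beta$
and fixed $r>0$,
\begin{equation}\label{E:perron}
L_n^{(\beta)}(-r)\sim\frac{e^{-r/2}}{2\sqrt\pi}\,
r^{-\beta/2-1/4}\,n^{\beta/2-1/4}\,e^{2\sqrt{rn}}.
\end{equation}
Take $\beta=-t-\frac12$, and put $\ell_n=L_n^{(\beta)}(-r)$ and
$w_n=L_n^{(\beta-1)}(-r)$. Then $\ell_n=w_0+\dots+w_n$. Let
$s_k=\sum_{i=0}^k\binom{-1/2}{i}$, the coefficient of $q^k$ in
$(1+q)^{-1/2}(1-q)^{-1}$. The alternating series test and Abel's theorem give
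$s_k\to2^{-1/2}$. Comparing generating functions, we see that
$c_{t,n}=\sum_ks_kw_{n-k}$, so
\[ \frac{c_{t,n}}{\ell_n}-2^{-1/2}
=\sum_{k=0}^n\bigl(s_k-2^{-1/2}\bigr)\frac{w_{n-k}}{\ell_n}. \]
By \eqref{E:perron} we have $w_{n-k}/\ell_n\to0$ for each fixed $k$. Also
$w_j>0$ for large $j$, so $\sum_{j\leq n}|w_j|=\ell_n+O(1)\sim\ell_n$. Hence
the right-hand side tends to $0$, and \eqref{E:asym} follows from
\eqref{E:perron}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diff}]
All terms in \eqref{E:conv} are nonnegative. Keeping only the term $k=n$, we
get $\Delta^tp_n\geq c_{t,n}$. Since $\Delta^tp_1=r-t$, Lemma~\ref{L:coeff}
now gives (a) and \eqref{E:abs}.

For \eqref{E:rel}, let $\mu_n$ be the least of the ratios $c_{t,k}/E_{r,k-2}$
with $2\leq k\leq n$. These ratios are positive, and by \eqref{E:asym} they
are asymptotic to $(r/k)^{t/2}$. Since $t\geq1$, it follows that
$\mu_n\sim(r/n)^{t/2}$. Finally,
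\[ \Delta^tp_n\geq\sum_{k=2}^nc_{t,k}\,G_{n-k}
\geq\mu_n\sum_{k=2}^nE_{r,k-2}\,G_{n-k}=\mu_n\,p_{n-2}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:snf}]
By Lemma~\ref{L:decomp} we have $\dim K_m=\Delta p_m$, and $M_n$ is
diagonalizable over $\qq$ with the eigenvalue $ir$ occurring
$\Delta p_{n+1-i}$ times ($1\leq i\leq n+1$). Hence the $s$th invariant
factor of $M_n+xI$, counted from the last, is the product of those $x+ir$ for
which $\Delta p_{n+1-i}\geq s$. By \eqref{E:convex} these values of $i$ form
an initial segment $\{1,\dots,j\}$. A given $j\geq1$ occurs for exactly
$\Delta p_{n+1-j}-\Delta p_{n-j}$ values of $s$, and the segment is empty for
the other $p_n-\Delta p_n=p_{n-1}$ values. A Smith normal form over $\zz[x]$
is also one over $\qq[x]$, and its entries are monic up to sign because
$\det(M_n+xI)$ is monic.
\end{proof}

\subsection{The case $r=1$}

Now let $r=1$. Write $A(q)=(1-q)E_1(q)=\sum_ka_kq^k$, with $a_k=0$ for $k<0$.
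All $a_k$ are nonnegative by Lemma~\ref{L:coeff}.

\begin{lemma}\label{L:a}
If $k>i$, then $a_k\geq a_i$ unless $(k,i)$ is one of $(1,0)$, $(3,2)$,
$(5,4)$, $(3,0)$. In the last case $a_3=\frac23a_0$.
\end{lemma}

\begin{proof}
Logarithmic differentiation gives $(1-q)^2(1+q)A'(q)=2qA(q)$. Thus $a_0=1$,
$a_1=0$, $a_2=1$, and
\begin{equation}\label{E:a}
(k+1)a_{k+1}=ka_k+(k+1)a_{k-1}-(k-2)a_{k-2}\qquad(k\geq2).
\end{equation}
The values $a_0,\dots,a_7$ are
\[ 1,\quad0,\quad1,\quad\tfrac23,\quad\tfrac32,\quad\tfrac{22}{15},\quad
\tfrac{43}{18},\quad\tfrac{93}{35}. \]
In view of this list it suffices to prove that $a_{k+1}\geq a_k$ for
$k\geq5$. This holds for $k=5,6$. Let $k\geq7$, and assume by induction that
$a_{k-1}\geq a_{k-2}$. Equation \eqref{E:a}, with $k-1$ in place of $k$,
shows that $a_k\leq a_{k-1}+a_{k-2}\leq2a_{k-1}$. Rearranging \eqref{E:a}, we
get
\[ (k+1)(a_{k+1}-a_k)=(k-2)(a_{k-1}-a_{k-2})+3a_{k-1}-a_k\geq0.\qedhere \]
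\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
Put $j=n-m$. For any $\theta$, equation \eqref{E:conv} gives
\[ \Delta p_n-\theta\,\Delta p_m=\sum_{k=0}^n(a_k-\theta a_{k-j})\,G_{n-k}. \]
By Lemma~\ref{L:a} every term is nonnegative if $j\notin\{1,3\}$ and
$\theta=1$, or if $j=3$ and $\theta=\frac23$.
\end{proof}

For $j=3$ and $\theta=1$ the only term that can be negative is
$-\frac13G_{n-3}$. We have not been able to show that the other terms
compensate for it.

\section{Some examples}

Suppose that the ranks $P_0,\dots,P_n$ ($n\geq1$) have been constructed, and
that (D1) and (D2) hold for the elements of rank less than $n$. Write $C(z)$
for the set of elements covering $z$. To construct $P_{n+1}$ is to choose a
multiset of nonempty subsets of $P_n$, namely the sets of lower covers of the
new elements. The axioms hold in rank $n$ precisely when this multiset
compares as follows with the family of sets $C(z)$, $z\in P_{n-1}$: every
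pair of elements lies in the same number of sets, and every single element
lies in $r$ more sets.

One valid choice consists of the sets $C(z)$ themselves and $r$ copies of
every singleton. This is Wagner's construction \cite[\S6]{St}, and we call it
\emph{reflection}. We write $\bar z$ for the new element attached to $C(z)$,
and we call the new elements attached to $\{y\}$ the \emph{leaves} over $y$.
Thus $y\in P_n$ is covered by its $r$ leaves and by the elements $\bar z$
such that $y$ covers $z$. Reflection gives $p_{n+1}=rp_n+p_{n-1}$, and
repeating it completes any such initial segment to an $r$-differential poset.

If $C(z)$ has $s$ elements, where $3\leq s\leq r+2$, we can modify reflection
by \emph{splitting} $C(z)$. We replace $C(z)$ by its $\binom s2$ two-element
subsets, and we delete $s-2$ leaves over each of its elements. The two
conditions above are preserved, and $p_{n+1}$ decreases by
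\[ 1+s(s-2)-\binom s2=\binom{s-1}2. \]
Pairwise disjoint sets $C(z)$ can be split simultaneously. Replacements of
this kind are a familiar source of differential posets; see
\cite{St,SZ,DD}.

\begin{example}\label{X:nine}
Take Young's lattice up to rank $7$ and reflect once, so that
$p_8=15+11=26$. The five partitions
\[ z=61,\quad43,\quad41^3,\quad32^2,\quad21^5 \]
cover, respectively, the pairwise disjoint sets
\[ \{6,51\},\quad\{42,3^2\},\quad\{41^2,31^3\},\quad\{321,2^3\},\quad
\{21^4,1^6\}. \]
Hence the five sets $C(z)\subset P_8$ are pairwise disjoint and have three
elements each. Splitting all of them gives $p_9=26+15-5=36$. We obtain a
$1$-differential poset with rank sizes
\[ 1,\ 1,\ 2,\ 3,\ 5,\ 7,\ 11,\ 15,\ 26,\ 36,\ \dots, \]
in which $\Delta p_9=10<11=\Delta p_8$.
\end{example}

In Young's lattice, $\Delta^tp_n$ is eventually positive for every fixed $t$
\cite{Gu}. One may ask whether all differential posets behave in this way;
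compare the questions at the end of \cite{SZ}. By Theorem~\ref{T:diff} they
do for $t\leq r$. For large $t$ they do not.

\begin{proposition}\label{P:higher}
Let $r\geq1$.
\begin{enumerate}
\item[(a)] If $t\geq r+2$, then for every sufficiently large $n$ there is an
$r$-differential poset with $\Delta^tp_n<0$.
\item[(b)] There are an integer $t_0$ and a single $r$-differential poset
such that, for each $t\geq t_0$, we have $\Delta^tp_n<0$ for infinitely many
$n$. For $r=1$ we can take $t_0=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $Y^r$ up to rank $n-2$ and reflect from then on. The ratio of
consecutive rank sizes of $Y^r$ tends to $1$, by the standard asymptotic
formula for these numbers \cite[Theorem~6.2]{An}. So as $n\to\infty$, the
ratio $p_{n-i}/p_{n-2}$ tends to $r^2+r+1$ for $i=0$, to $r+1$ for $i=1$, and
to $1$ for each fixed $i\geq2$. Therefore
\[ \frac{\Delta^tp_n}{p_{n-2}}\longrightarrow(r^2+r)-tr=r(r+1-t)<0. \]

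(b) Let $\varphi>1$ be the positive root of $\varphi^2=r\varphi+1$. Start
from any initial segment and reflect repeatedly. The resulting rank sizes
$p'_n$ satisfy $p'_n\sim b\varphi^n$ for some $b>0$. For a large $n$, we keep
the ranks below $n$ and modify rank $n$.

Suppose that $r\geq2$. For each $v\in P_{n-3}$ choose one leaf $z$ over $v$.
The set $C(z)$ consists of $\bar v$ and the $r$ leaves over $z$. These sets
are pairwise disjoint, and splitting them all gives
$p_n=p'_n-\binom r2p'_{n-3}$.

Suppose that $r=1$. For each $u\in P_{n-5}$ let $y$ be the leaf over $u$, and
let $z=\bar y\in P_{n-2}$. Then $z$ covers exactly two elements, namely
$\bar u$ and the leaf over $y$. These pairs are disjoint for different $u$,
so the sets $C(z)$ are pairwise disjoint and have three elements each.
Splitting them all gives $p_n=p'_n-p'_{n-5}$.

Put $\eta=\binom r2\varphi^{-3}$ if $r\geq2$, and $\eta=\varphi^{-5}$ if
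$r=1$. In both cases, for fixed $t$ and $n\to\infty$,
\[ \frac{\Delta^tp_n}{p'_n}\longrightarrow(1-\varphi^{-1})^t-\eta. \]
The limit is negative for all $t\geq t_0$, where $t_0$ depends only on $r$.
If $r=1$ then $1-\varphi^{-1}=\varphi^{-2}$, so $t_0=3$ works. Now repeat the
whole procedure infinitely often, each time starting from the segment already
built. At the $i$th stage choose $n$ so large that $\Delta^tp_n<0$ for
$t_0\leq t\leq t_0+i$.
\end{proof}

Thus $\Delta^tp_n$ is positive beyond a rank independent of $P$ when
$t\leq r$, and this fails when $t\geq r+2$. We leave the case $t=r+1$ open.

\section{The least size of a rank}

Stanley \cite[Problem~6]{St} suggested that $Y^r$ has the smallest rank sizes
among all $r$-differential posets. Dai, Deng, Shi, Wu and Yang \cite{DD}
showed that this is false for $r\geq3$, by constructing posets with
$p_4=p_4(Y^r)-\lfloor r/3\rfloor$. The relative size of this deficit has
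order $r^{-3}$. For fixed $n$, the inequality $p_n\geq E_{r,n}$ limits the
relative deficit to $O(r^{-1})$. The next nonzero term of $G(q)$ gives more.

\begin{proposition}
For each $n\geq2$ there is a constant $B_n$ such that every $r$-differential
poset satisfies $p_n\geq(1-B_nr^{-2})\,p_n(Y^r)$.
\end{proposition}

\begin{proof}
For $y\in P_2$ let $d(y)$ be the number of elements covered by $y$. By (D1)
and (D2) we have $\sum d(y)=r(r+1)$ and $\sum d(y)(d(y)-1)=r(r-1)$. Since
$\sum(d(y)-1)(d(y)-2)\geq0$, it follows that $p_2\geq r(r+3)/2$. Now $G_1=0$
and $E_{r,2}=(r+1)^2/2$, so $G_2\geq(r-1)/2$. By Theorem~\ref{T:main},
\begin{equation}\label{E:two}
p_n\geq E_{r,n}+\frac{r-1}2\,E_{r,n-2}.
\end{equation}
For $Y^r$ we have $F(q)=\prod_{i\geq1}(1-q^i)^{-r}$. By \eqref{E:log}, the
series $\log G(q)$ for $Y^r$ begins with $\frac{r-1}2q^2$, and each of its
coefficients is $O(r)$. Hence $G_k=O(r^{\lfloor k/2\rfloor})$ for $Y^r$. Also
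$E_{r,j}\sim r^j/j!$ as $r\to\infty$, so $G_kE_{r,n-k}=O(r^{n-2})$ for
$3\leq k\leq n$. Thus $p_n(Y^r)$ exceeds the right-hand side of \eqref{E:two}
by $O(r^{n-2})$, while $p_n(Y^r)\geq r^n/n!$.
\end{proof}

For fixed $r$ and large $n$ we have $\log p_n(Y^r)\sim\pi\sqrt{2rn/3}$.
Theorem~\ref{T:diff} extends the exponent $2\sqrt{rn}$ of \cite{SZ} from the
rank sizes to their first $r$ differences, but it does not raise that
exponent. Whether every $r$-differential poset attains the exponent of $Y^r$
remains open.

\end{document}
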